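\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\0}{\mathbf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\sides}{\mathrm{Sides}(\mu)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Hoffman's Theorem on\\
Geodesics in First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman proved that ergodic first passage percolation on $\Z^2$ has at
least as many disjoint infinite geodesics as its limit shape has sides,
and that as many infections can coexist with probability close to one.
We derive both statements from the shape theorem, using only the
triangle inequality and Fatou's lemma. The proof condenses an argument
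of Gou\'er\'e, and needs no tangent lines, density estimates or
stationary Busemann functions. We also give short proofs of Hoffman's
two bounds on the number of ends of the tree of infection.
\end{abstract}

\section{Introduction}

\subsection{First passage percolation}

In first passage percolation, which goes back to Hammersley and Welsh
\cite{HW}, the edges of a lattice are given random lengths and one
studies the resulting metric. Let the lengths $\omega(e)\geq0$ of the
edges of $\Z^2$ have a translation invariant law $\mu$. The
{\bf passage time} $\tau(x,y)$ is the infimum of the total lengths of
the paths from $x$ to $y$. A self-avoiding path that attains the infimum
is a {\bf geodesic}, and so is an infinite path whose finite segments
are all geodesics.

The one result on the model that we use without proof is the shape
theorem, in the following form.

\begin{theorem}[Boivin \cite{B}]\label{shape}
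Suppose that $\mu$ is stationary and ergodic, and that the edge lengths
have a finite moment of some order greater than $2$. Then there is a
deterministic seminorm $\|\cdot\|$ on $\R^2$ such that almost surely
\[
\tau(\0,x)=\|x\|+o(|x|)\qquad\text{as $x\to\infty$ in $\Z^2$.}
\]
\end{theorem}

The {\bf limit shape} is $R=\{v\in\R^2:\|v\|\leq1\}$. It is bounded
exactly when $\|\cdot\|$ is a norm.

When finite geodesics are unique, those starting at $\0$ form a spanning
tree $\Gamma(\0)$, the {\bf tree of infection}. If there are ties, let
$\Gamma(\0)$ be any spanning tree whose branches from $\0$ are
geodesics; our arguments apply to all such trees at once. We write
$K(\Gamma(\0))$ for the number of ends, that is, the number of infinite
self-avoiding paths from $\0$ in the tree. Newman \cite{N} predicted
that this number is infinite for a wide class of measures.
H\"aggstr\"om and Pemantle \cite{HP} found two ends with positive
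probability for independent exponential lengths. Garet and Marchand
\cite{GM} and Hoffman \cite{H05} obtained two geodesics for general
ergodic measures.

We keep the hypotheses of Hoffman's later paper \cite{H08}. The measure
$\mu$ is called {\bf good} if
\begin{enumerate}
\item it is ergodic,
\item it is invariant under the symmetries of $\Z^2$,
\item $\tau(x,y)\neq\tau(x,z)$ a.s.\ whenever $y\neq z$,
\item the edge lengths have a finite moment of some order greater than
$2$, and
\item $R$ is bounded.
\end{enumerate}
From now on $\mu$ is good.

\subsection{Spatial growth models}

Start $k$ infections at sites $x_1,\dots,x_k$. Each crosses an edge $e$
in time $\omega(e)$, and a site belongs forever to the first infection
that reaches it. For independent exponential lengths this is the
$k$ color Richardson model. The {\bf territory} of $x_i$ is
\[
D_i=\{z\in\Z^2:\ \tau(x_i,z)<\tau(x_j,z)\text{ for all }j\neq i\}.
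\]
{\bf Coexistence}, written $C(x_1,\dots,x_k)$, is the event that all
$k$ territories are infinite.

\subsection{Results}

Let $\sides$ be the number of sides of $R$ if $R$ is a polygon, and
$\infty$ otherwise. Symmetry gives $\sides\geq4$. Let
$G(x_1,\dots,x_k)$ be the event that there are $k$ disjoint infinite
geodesics, one starting at each $x_i$. The four theorems below are the
results of \cite{H08}, stated there with the same hypotheses and
conclusions. The first is the main one.

\begin{theorem}\label{geodesics}
Let $\mu$ be good, $k\leq\sides$ and $\epsilon>0$. Then
$\prob(G(x_1,\dots,x_k))>1-\epsilon$ for some $x_1,\dots,x_k\in\Z^2$.
\end{theorem}

In particular four disjoint infinite geodesics exist almost surely.

Two further theorems concern the tree of infection. The measure $\mu$
has {\bf finite energy} if the following holds for every finite edge set
$A$ and all numbers $0<c_e<d_e$, $e\in A$: each event of positive
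probability that is determined by the lengths outside $A$ meets
$\{c_e<\omega(e)<d_e\text{ for all }e\in A\}$ with positive probability.

\begin{theorem}\label{energy}
If $\mu$ is good and has finite energy, and $k\leq\sides$, then
$K(\Gamma(\0))\geq k$ with positive probability.
\end{theorem}

\begin{theorem}\label{half}
If $\mu$ is good and $k\leq\sides/2$, then $K(\Gamma(\0))\geq k$ almost
surely.
\end{theorem}

Theorem \ref{geodesics} is deduced from the corresponding statement
about the growth model.

\begin{theorem}\label{growth}
Let $\mu$ be good, $k\leq\sides$ and $\epsilon>0$. Then
$\prob(C(x_1,\dots,x_k))>1-\epsilon$ for some $x_1,\dots,x_k\in\Z^2$.
\end{theorem}

There is no restriction on $k$ when $R$ is not a polygon. Damron and
Hochman \cite{DHo} constructed i.i.d.\ measures with such a shape, and a
recent preprint \cite{O}, which we do not use, proves that $R$ is
strictly convex for exponential lengths.

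We know of three earlier routes to Theorem \ref{growth} or its i.i.d.\
case. Hoffman \cite{H08} compares passage times to distant translates of
a tangent line of $R$, and proves estimates that hold for a set of
translates of density close to one. Ahlberg \cite{A} deduces coexistence
from asymptotically linear Busemann functions, and so relies on their
construction by Damron and Hanson \cite{DH}. For continuous i.i.d.\
lengths that theory also gives $K(\Gamma(\0))\geq\sides$ almost surely,
which we do not reprove. The third route, and the closest to ours, is
that of Gou\'er\'e \cite{Go}. He shows in any dimension that the
territories fill most of the Voronoi cells of the norm, in the sense of
density, and obtains coexistence as a corollary.

Two ideas in our proof are borrowed, and both are described in
\cite[Section 1.5]{Go}. One is that expected differences of passage
times along a line telescope; this is due to Garet and Marchand
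\cite{GM} and, in another form, to Hoffman \cite{H05}. The other is to
compare two sources through an auxiliary point, which Gou\'er\'e adapted
from \cite{H08}. Our condition on the positions of the sources is also
Gou\'er\'e's \cite[Corollary 1.1]{Go}. What we add is to take a limit
superior over all distant targets \emph{before} taking expectations.
(Upper and lower limits along an axis appear, for two infections, in
\cite{DGJ}.) The estimates on densities of good targets are then
replaced by the single inequality of Lemma \ref{key}, and no geometry of
Voronoi cells is needed. The same inequality gives Theorem \ref{half}.
In exchange we learn nothing about the density of the territories.

\section{Notation}

We write $[v]$ for a lattice point nearest to $v\in\R^2$, and $|x|$ for
the $\ell^1$ norm. We may assume $k\geq2$. By Theorem \ref{shape} and
the boundedness of $R$, almost surely all balls for $\tau$ are finite,
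so any two sites are joined by a geodesic. Since the lattice is locally
finite, a sequence of geodesics from a fixed site to sites
$z_m\to\infty$ has a subsequence that converges to an infinite geodesic.

The number of sides enters through the following lemma.

\begin{lemma}\label{points}
If $k\leq\sides$, there are $u_1,\dots,u_k\in\partial R$ with
$\|u_i+u_j\|<2$ for all $i\neq j$.
\end{lemma}

\begin{proof}
The compact convex set $R$ is the convex hull of its extreme points, so
it has at least $k$ of them. These $k$ points cut $\partial R$ into $k$
open arcs. Choose $u_i$ in the $i$th arc. If $\|u_i+u_j\|=2$ with
$i\neq j$, then by convexity the segment $[u_i,u_j]$ lies in
$\partial R$, so it is one of the two arcs from $u_i$ to $u_j$. This is
impossible, because each of those arcs has an extreme point in its
interior.
\end{proof}

For $x,y\in\Z^2$ define
\[
B(x,y)=\limsup_{z\to\infty}\big(\tau(x,z)-\tau(y,z)\big),
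\]
where $z$ ranges over all of $\Z^2$. This is the largest lead that $y$
has over $x$ at infinity. By the triangle inequality,
$|B(x,y)|\leq\tau(x,y)$. Unlike a Busemann function, $B$ need not be
additive.

Let $C^+(x_1,\dots,x_k)$ be the event that for each $i$ there are
infinitely many $z$ with
\begin{equation}\label{margin}
\tau(x_i,z)+1<\tau(x_j,z)\qquad\text{for all }j\neq i.
\end{equation}
It is contained in $C(x_1,\dots,x_k)$. The margin $1$ matters only for
Theorem \ref{energy}.

\begin{lemma}\label{criterion}
If $B(-x_i,x_i)>1+\max_{j\neq i}\tau(-x_i,x_j)$ for every $i$, then
$C^+(x_1,\dots,x_k)$ occurs.
\end{lemma}

\begin{proof}
Fix $i$. There are infinitely many $z$ such that, for all $j\neq i$,
\[
\tau(-x_i,z)-\tau(x_i,z)>1+\tau(-x_i,x_j)
\geq1+\tau(-x_i,z)-\tau(x_j,z).
\]
Cancelling $\tau(-x_i,z)$ gives (\ref{margin}).
\end{proof}

The last two lemmas of this section are standard.

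\begin{lemma}\label{rays}
Up to a null set, $C(x_1,\dots,x_k)\subset G(x_1,\dots,x_k)$.
\end{lemma}

\begin{proof}
If $y$ lies on a geodesic from $x_i$ to $z\in D_i$, then for $j\neq i$
\[
\tau(x_i,y)=\tau(x_i,z)-\tau(y,z)<\tau(x_j,z)-\tau(y,z)\leq\tau(x_j,y),
\]
so $y\in D_i$. When $D_i$ is infinite, a limit of such geodesics is an
infinite geodesic from $x_i$ inside $D_i$. The sets $D_i$ are disjoint.
\end{proof}

\begin{lemma}\label{mean}
If $a_n,b_n\in\Z^2$ are deterministic and $(b_n-a_n)/n\to v$, then
$\tau(a_n,b_n)/n\to\|v\|$ in $L^1$.
\end{lemma}

\begin{proof}
By stationarity we may take $a_n=\0$. Theorem \ref{shape} then gives
almost sure convergence. Since $\tau(\0,b_n)$ is at most a sum of
$|b_n|=O(n)$ fixed edge lengths, the sequence $\tau(\0,b_n)/n$ is
bounded in $L^2$, and hence uniformly integrable.
\end{proof}

\section{Outline}

We need lower bounds on $\tau(x_j,z)-\tau(x_i,z)$ for distant $z$. The
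shape theorem does not supply them directly, since its error $o(|z|)$
swamps the difference. Expectations do better. When the target lies on
the line through two sites, the expected differences telescope, and this
shows that $B(x,y)$ is typically close to its upper bound $\tau(x,y)$.
That settles a contest between two infections. With more, $x_i$ has to
beat all of its rivals at the \emph{same} targets.

To arrange this we put $x_i=[nu_i]$ and compare it with one site only,
its antipode $-x_i$, which need not carry an infection. At infinitely
many targets $x_i$ leads $-x_i$ by about $2n$. At no target can a rival
$x_j$ lead $-x_i$ by more than $\tau(-x_i,x_j)$, which is about
$n\|u_i+u_j\|<2n$. So wherever the first lead is achieved, $x_i$ beats
every rival. We never need to know where those targets are.

\section{Proofs}

\begin{lemma}\label{key}
For all $x,y\in\Z^2$,
\[
\E B(x,y)\geq\|y-x\|.
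\]
Consequently, if $a_n,b_n\in\Z^2$ are deterministic and
$(b_n-a_n)/n\to v$, then $B(a_n,b_n)/n\to\|v\|$ in $L^1$.
\end{lemma}

\begin{proof}
We may assume that $h=y-x\neq\0$. Put $f(m)=\E\tau(\0,mh)$ and
\[
X_m=\tau(x,y+mh)-\tau(y,y+mh).
\]
By stationarity $\E X_m=f(m+1)-f(m)$. By Lemma \ref{mean},
$f(m)/m\to\|h\|$, so $\limsup\E X_m\geq\|h\|$. All the $X_m$ are bounded
above by the integrable variable $\tau(x,y)$, so Fatou's lemma gives
\[
\E B(x,y)\geq\E\limsup_{m\to\infty}X_m
\geq\limsup_{m\to\infty}\E X_m\geq\|h\|.
\]
For the second statement, $\tau(a_n,b_n)-B(a_n,b_n)$ is nonnegative and
has mean at most $\E\tau(a_n,b_n)-\|b_n-a_n\|=o(n)$. Now apply Lemma
\ref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Take $u_1,\dots,u_k$ from Lemma \ref{points} and let $x_i=[nu_i]$. By
Lemmas \ref{key} and \ref{mean}, for all $i\neq j$,
\[
\frac{B(-x_i,x_i)}{n}\to2
\qquad\text{and}\qquad
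\frac{\tau(-x_i,x_j)}{n}\to\|u_i+u_j\|<2
\]
in probability as $n\to\infty$. Lemma \ref{criterion} therefore gives
$\prob(C^+(x_1,\dots,x_k))\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesics}]
Combine Theorem \ref{growth} with Lemma \ref{rays}.
\end{proof}

This completes the proof of the main theorem. The rest of the paper
concerns the tree of infection. As in \cite{H08}, we obtain Theorem
\ref{half} by using every second direction and looking at where
geodesics cross $\partial(nR)$.

\begin{lemma}\label{alternate}
If $2k\leq\sides$, there are $u_1,\dots,u_k\in\partial R$ and $\eta>0$
such that
\[
\|u_i+w\|+\|u_j+w\|\leq4-\eta
\qquad\text{for all $i\neq j$ and all $w\in\partial R$.}
\]
\end{lemma}

\begin{proof}
Cut $\partial R$ at $2k$ extreme points and choose $u_i$ in the $2i$th
open arc. For $i\neq j$, each arc from $u_i$ to $u_j$ has at least two
extreme points in its interior. Suppose that the sum equals $4$ for some
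$w$. Then $[u_i,w]\cup[w,u_j]$ is a connected subset of $\partial R$, so
it contains one of these two arcs. But apart from $u_i$ and $u_j$, the
only extreme point it can contain is $w$. Hence the sum is always less
than $4$, and compactness provides $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Take $u_1,\dots,u_k$ and $\eta$ from Lemma \ref{alternate}. For large
$n$ put $a_0=\0$, $a_i=-[nu_i]$ and
\[
\Delta_n=\max_{1\leq i\leq k}|B(a_i,\0)-n|
+\max_{0\leq i\leq k}\ \max_{y\in\Z^2\cap2nR}
\big|\tau(a_i,y)-\|y-a_i\|\big|.
\]
Then $\Delta_n/n\to0$ in probability. For the first term this is Lemma
\ref{key}. For the second it follows from stationarity, because
$\max_{\|x\|\leq4n}|\tau(\0,x)-\|x\||=o(n)$ a.s.\ by Theorem
\ref{shape}.

For each $i\geq1$ choose $z_m\to\infty$ with
$\tau(a_i,z_m)-\tau(\0,z_m)\to B(a_i,\0)$. Passing to a subsequence, we
may assume that the branches of $\Gamma(\0)$ from $\0$ to $z_m$ converge
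to an infinite path $\gamma_i$. If $y\in\gamma_i$, then for large $m$ we
have $\tau(\0,z_m)=\tau(\0,y)+\tau(y,z_m)$, while
$\tau(a_i,z_m)\leq\tau(a_i,y)+\tau(y,z_m)$. Subtracting and letting
$m\to\infty$ gives
\begin{equation}\label{straight}
B(a_i,\0)+\tau(\0,y)\leq\tau(a_i,y)\qquad\text{for all }y\in\gamma_i.
\end{equation}

Suppose that $K(\Gamma(\0))<k$. Then $\gamma_i=\gamma_j$ for some
$i\neq j$. Let $y$ be the first vertex of this path outside $nR$, and
let $w=y/\|y\|$. We have $y=nw+O(1)$, where here and below $O(1)$ is
bounded by a deterministic constant. For $l\in\{i,j\}$, inequality
(\ref{straight}) gives
\[
2n-2\Delta_n\leq\tau(a_l,y)\leq n\|u_l+w\|+\Delta_n+O(1).
\]
Adding the two cases yields $\eta n\leq6\Delta_n+O(1)$. Thus for all
large $n$
\[
\prob\big(K(\Gamma(\0))<k\big)\leq\prob(\Delta_n\geq\eta n/7),
\]
and the right side tends to zero.
\end{proof}

The last proof is a local modification argument, a method used for this
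purpose in \cite{HP,GM,H08}. We make the inside of a box almost free to
cross, and give each edge leaving the box a length close to the time at
which the $k$ infections would have crossed it. A single infection from
$\0$ then imitates the competition.

\begin{proof}[Proof of Theorem \ref{energy}]
By the proof of Theorem \ref{growth} we can fix $x_1,\dots,x_k$ with
$\prob(C^+(x_1,\dots,x_k))>0$. Let $\Lambda\subset\Z^2$ be a finite
square containing $\0$ and all the $x_i$. Let $A$ be the set of edges
that meet $\Lambda$, and let $S\subset A$ consist of those with exactly
one endpoint in $\Lambda$. For $e\in S$ call that endpoint $e^-$. For
$z\notin\Lambda$ let $\sigma(e,z)$ be the passage time from the other
endpoint of $e$ to $z$ along paths that avoid $\Lambda$. It does not
depend on the lengths in $A$. Splitting paths at their last exit from
$\Lambda$ gives
\begin{equation}\label{exit}
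\tau(x,z)=\min_{e\in S}\big(\tau(x,e^-)+\omega(e)+\sigma(e,z)\big)
\qquad(x\in\Lambda,\ z\notin\Lambda),
\end{equation}
and the last exit edge of any geodesic from $x$ to $z$ attains the
minimum.

For $e\in S$ let $t_e=\omega(e)+\min_j\tau(x_j,e^-)$. Partition $S$ into
$S_1,\dots,S_k$ according to the least $j$ that attains this minimum. If
$z\notin\Lambda$ satisfies (\ref{margin}), then by (\ref{exit}) the
quantity $t_e+\sigma(e,z)$ has minimum $\tau(x_i,z)$ over $S$, and it
exceeds $\tau(x_i,z)+1$ for $e\notin S_i$. Let $s_e$ be the least
multiple of $1/2$ that is greater than $t_e$. On $C^+(x_1,\dots,x_k)$,
then, for every $i$ there are infinitely many $z\notin\Lambda$ with
\begin{equation}\label{gap}
\min_{e\in S_i}\big(s_e+\sigma(e,z)\big)+\tfrac12
<\min_{e\in S\setminus S_i}\big(s_e+\sigma(e,z)\big).
\end{equation}

The numbers $s_e$ and the partition take only countably many values. So
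we can fix \emph{deterministic} numbers $s_e>0$ and a
\emph{deterministic} partition for which the following event $F$ has
positive probability: for every $i$, (\ref{gap}) holds for infinitely
many $z\notin\Lambda$. The event $F$ is determined by the lengths
outside $A$. By finite energy, with positive probability $F$ occurs and
\[
s_e<\omega(e)<s_e+\tfrac14\quad(e\in S),\qquad
\tfrac1{8|A|}<\omega(e)<\tfrac1{4|A|}\quad(e\in A\setminus S).
\]

On this event $s_e<\tau(\0,e^-)+\omega(e)<s_e+\frac12$ for all $e\in S$.
Hence if $z$ satisfies (\ref{gap}), the minimum in (\ref{exit}) with
$x=\0$ is attained only in $S_i$. It follows that infinitely many
branches of $\Gamma(\0)$ make their last exit from $\Lambda$ through one
and the same edge $e_i\in S_i$. These branches agree up to $e_i$ and
avoid $\Lambda$ afterwards. A limit of them is an infinite path in
$\Gamma(\0)$ whose last edge meeting $\Lambda$ is $e_i$. The edges
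$e_1,\dots,e_k$ are distinct, so $K(\Gamma(\0))\geq k$.
\end{proof}

\end{document}
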